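\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title[Boundedness and decay for chemotaxis--Stokes]{Global Boundedness and Optimal Decay for the Chemotaxis--Stokes System with Signal Consumption in $\mathbb R^d$}
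\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the chemotaxis--Stokes model for oxygen-consuming bacteria in the whole space. Shi, Wang and Yang recently ruled out finite-time blow-up in $\R^3$ for smooth data with finite mass, second moment and signal Fisher information, with bounds that depend on the time interval. We prove that in every dimension $d\ge3$, and without the moment and Fisher hypotheses, solutions of any size are global, uniformly bounded, and satisfy $\|n(t)\|_\infty\le Ct^{-d/2}$ for all $t>0$. The rate is optimal, uniform gravity is allowed, and $C$ depends on the initial data only through the mass, the maximum of the signal and the kinetic energy. We also prove global existence and uniqueness for bounded data of infinite mass.

The proof has three ingredients. The first is a Liouville theorem for bounded ancient solutions without flow. The second is a maximum principle that compares the density with a passive scalar, up to an error that does not accumulate in time. The third is a Liouville theorem for ancient solutions of finite mass in a flow of critical size.
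\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The chemotaxis--Stokes model}

Aerobic bacteria suspended in water swim toward oxygen, consume it, and set the water in motion by their weight. Tuval et al.\ \cite{Tuval} modeled this interaction by a chemotaxis--fluid system. Its Stokes version in $\R^d$, with all coefficients equal to one, is
\begin{equation}\label{eq:system}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\dv(n\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-nc,\\
u_t-\Delta u+\nabla\pi=nF,\qquad \dv u=0,
\end{cases}
\end{equation}
with initial data $(n_0,c_0,u_0)$. The unknowns are the cell density $n\ge0$, the signal $c\ge0$, the velocity $u$ and the pressure $\pi$. The main example of the given field $F$ is uniform gravity, that is, a nonzero constant vector.

\subsection{Weak solutions, small data, and large-data regularity}

Duan--Lorz--Markowich \cite{DLM} constructed global smooth solutions near constant states. Winkler \cite{W12} obtained large weak solutions of \eqref{eq:system} in bounded convex three-dimensional domains. Eventual smoothness of weak solutions in bounded domains, with or without a fluid, was proved in \cite{TW,W17,LW}. Under a smallness condition on $\|c_0\|_\infty$, global classical solutions are due to Tao \cite{Tao} without fluid, and to Chae--Kang--Lee \cite{CKL} for \eqref{eq:system} in $\R^3$.

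Shi--Wang--Yang \cite[Theorem~1.2]{SWY1} removed the smallness condition in $\R^3$. For smooth data with
\begin{equation}\label{eq:old}
\int(1+|x|^2)n_0<\infty,\qquad \nabla\sqrt{c_0}\in L^2,\qquad u_0\in H^4,\qquad F=\nabla\Phi\in W^{3,\infty},
\end{equation}
they showed that the solution is global and bounded on each finite time interval. They later treated the fluid-free system in bounded domains of any dimension \cite{SWY2}, again with bounds on finite intervals.

\subsection{Large-time behavior in unbounded domains}

For small signals in $\R^3$, Chae--Kang--Lee \cite{CKL} proved decay at the rate $t^{-3/4}$ and asked whether this rate can be improved \cite[Remark~3]{CKL}. They found asymptotic profiles for small planar solutions in \cite{CKL2}. For the Navier--Stokes coupling in a three-dimensional half-space, Chen--Yu \cite{CY} constructed large weak solutions that are eventually smooth and asymptotically Gaussian. Their large-time results assume an integrable signal and a bounded potential, which excludes uniform gravity.

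Uniform gravity matters at large times. For the Boussinesq system in $\R^3$ it can make the kinetic energy grow without bound, as shown by Brandolese--Schonbek \cite{BS}; see also \cite{BM}. In \eqref{eq:system} one must in addition exclude a cluster of cells that sinks forever through fresh oxygen, held together by chemotaxis and by its own flow.

\subsection{The boundedness question and the main results}

As \cite[Remark~1.3]{SWY1} points out, the theorem proved there gives neither a time-independent bound nor decay. Its estimates for the fluid are also specific to dimension three. This leaves the following question.
\begin{quote}
\itshape Do large solutions of \eqref{eq:system} stay uniformly bounded and spread at the rate of the heat equation, in every dimension $d\ge3$?
\end{quote}
We show that they do, for all nonnegative data in the space used for the local theory in \cite{SWY1}.

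Throughout, $F:\R^d\to\R^d$ is bounded and uniformly H\"older continuous. It need not be a gradient. We write $\BUC$ for the bounded uniformly continuous functions, $\BUC^1$ for those whose gradient is also in $\BUC$, and a subscript $\sigma$ for divergence-free fields. Set
\begin{gather*}
X=(L^1\cap\BUC)\times\BUC^1\times(L^2\cap\BUC)_\sigma,\\
M=\|n_0\|_1,\qquad A=\|c_0\|_\infty,\qquad G=\|F\|_\infty .
\end{gather*}
Let $\Gamma_t$ be the heat kernel, and let $\cK_t$ be the kernel of $e^{t\Delta}\mathbb P$, where $\mathbb P$ is the Leray projection. We use the solution class of \cite{SWY1}.

\begin{Def}
A \emph{bounded mild solution} on $[0,T)$ is a triple $(n,c,u)\in C([0,T);X)$ with
\begin{equation}\label{eq:mild}
\begin{aligned}
n(t)&=e^{t\Delta}n_0-\int_0^t\dv e^{(t-s)\Delta}[n(\nabla c+u)](s)\,ds,\\
c(t)&=e^{t\Delta}c_0-\int_0^te^{(t-s)\Delta}[nc+u\cdot\nabla c](s)\,ds,\\
u(t)&=e^{t\Delta}u_0+\int_0^t\cK_{t-s}*(nF)(s)\,ds .
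\end{aligned}
\end{equation}
\end{Def}

\begin{Thm}\label{thm:main}
Let $d\ge3$ and $(n_0,c_0,u_0)\in X$ with $n_0,c_0\ge0$. Then \eqref{eq:system} has a unique global bounded mild solution, and it is classical for $t>0$. There is a constant $C$, depending only on $d$ and on upper bounds for $M$, $A$, $\|u_0\|_2$ and $G$, such that for all $t>0$,
\begin{align}
\|n(t)\|_\infty&\le Ct^{-d/2},\label{eq:n-decay}\\
\|\nabla c(t)\|_\infty&\le C\bigl(t^{-d/4}+t^{-1/2}\bigr),\label{eq:c-decay}\\
\|u(t)\|_\infty+\sqrt t\,\|\nabla u(t)\|_\infty&\le C\bigl(t^{-d/4}+t^{1-d/2}\bigr).\label{eq:u-decay}
\end{align}
In particular, $\sup_{t\ge0}\bigl(\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}+\|u(t)\|_\infty\bigr)<\infty$.
\end{Thm}

\begin{Cor}[Optimality]\label{cor:sharp}
In Theorem~\ref{thm:main} let $M>0$. Then, as $t\to\infty$,
\[
\|n(t)\|_r\asymp t^{-\frac d2(1-\frac1r)},\qquad 1\le r\le\infty .
\]
If $d=3$ and $F$ is a nonzero constant, then also $\|u(t)\|_r\asymp t^{-\frac12+\frac3{2r}}$ for $2\le r\le\infty$.
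\end{Cor}

\begin{Rem}
For $d=3$, Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{SWY1}. That theorem bounds $\|n\|_\infty$, $\|c\|_{W^{1,\infty}}$, $\|u\|_\infty$ and $\|u\|_2$ on finite intervals. The first three bounds are now uniform in time. The fourth cannot be, since $\|u(t)\|_2\asymp t^{1/4}$ under uniform gravity. Estimate \eqref{eq:n-decay} also answers the question of \cite{CKL} for the density in \eqref{eq:system}, with no smallness assumption. The rate $t^{-1/2}$ in \eqref{eq:c-decay} is attained for $n_0=0$, $u_0=0$, $c_0=1+\tanh x_1$.
\end{Rem}

The next corollary assumes that $c_0$ has a limit at infinity. For the data of \cite{SWY1} this follows from \eqref{eq:old} and Sobolev's inequality.

\begin{Cor}[Profiles]\label{cor:profile}
In Theorem~\ref{thm:main} let $M>0$, and suppose that $c_0(x)$ has a limit as $|x|\to\infty$.
\begin{enumerate}
\item[(i)] If $d\ge4$, then $t^{d/2}n(t,\sqrt t\,\cdot)\to M\Gamma_1$ in $L^1\cap L^\infty$ as $t\to\infty$.
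\item[(ii)] If $d=3$ and $F$ is a nonzero constant, this convergence fails. There is an absolute constant $\varepsilon_*>0$ such that, if $M|F|\le\varepsilon_*$, then $t^{3/2}n(t,\sqrt t\,\cdot)$ converges in $L^1\cap L^\infty$ to a profile depending only on $M$ and $F$.
\end{enumerate}
\end{Cor}

Since the constant in Theorem~\ref{thm:main} involves no derivative of the data and no norm of $n_0$ beyond its mass, rough data are admissible.

\begin{Cor}[Measure data]\label{cor:measure}
Let $d=3$, let $n_0$ be a finite nonnegative Borel measure, and let $0\le c_0\in L^\infty$ and $u_0\in L^2_\sigma$. Then \eqref{eq:system} has a classical solution on $(0,\infty)\times\R^3$ that satisfies \eqref{eq:n-decay}--\eqref{eq:u-decay}. As $t\downarrow0$, $(n,c)(t)\to(n_0,c_0)$ in distributions and $u(t)\to u_0$ in $L^2$.
\end{Cor}

For global regularity alone, finite mass can be dropped as well. Without decay at infinity, the Stokes equations allow one to add a function of time to $u$, and $\cK_t*(nF)$ need not converge. We therefore renormalize the kernel as in Fefferman--Stein \cite{FS}, prescribe any $b\in C^1([0,\infty);\R^d)$ with $b(0)=0$, and require
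\begin{equation}\label{eq:renorm}
\begin{gathered}
u(t)=e^{t\Delta}u_0+b(t)+\int_0^t\cS_{t-s}(nF)(s)\,ds,\\
\cS_sf(x):=\int\bigl[\cK_s(x-y)-\cK_1(-y)\bigr]f(y)\,dy .
\end{gathered}
\end{equation}

\begin{Thm}\label{thm:infinite}
Let $d\ge2$, $0\le n_0\in\BUC$, $0\le c_0\in\BUC^1$ and $u_0\in\BUC^1_\sigma$. There is exactly one global classical solution of \eqref{eq:system}, continuous up to $t=0$, such that \eqref{eq:renorm} holds and $n,c,\nabla c$ are bounded on every strip $[0,T]\times\R^d$. With $C=C(d,A)$, it satisfies
\begin{equation}\label{eq:exp}
\|n(t)\|_\infty+\|\nabla c(t)\|_\infty^2+\|\nabla u(t)\|_\infty
\le Ce^{CG^2t}\bigl(\|n_0\|_\infty+\|\nabla c_0\|_\infty^2+\|\nabla u_0\|_\infty\bigr).
\end{equation}
\end{Thm}

Theorem~\ref{thm:infinite} rests on a scale-invariant estimate in which the flow is arbitrary. We call a vector field on a strip \emph{admissible} if it is continuous, bounded and divergence-free, and has bounded spatial gradient.

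\begin{Thm}\label{thm:flow}
Let $d\ge2$, let $u$ be admissible on $[0,T]\times\R^d$, and let $(n,c)\in C([0,T];\BUC\times\BUC^1)$ be a nonnegative classical solution of the first two equations of \eqref{eq:system}. Then
\[
\sup_{0\le t\le T}\bigl(\|n(t)\|_\infty+\|\nabla c(t)\|_\infty^2\bigr)
\le C(d,A)\Bigl(\|n_0\|_\infty+\|\nabla c_0\|_\infty^2+\sup_{0\le t\le T}\|\nabla u(t)\|_\infty\Bigr).
\]
\end{Thm}

\begin{Rem}
The left side of \eqref{eq:exp} need not stay bounded. For $F=e_d$, the shear flow $c=0$, $n=e^{t\Delta}(1+\tanh x_1)$, $u=tne_d$ has $\|\nabla u(t)\|_\infty\asymp\sqrt t$. We do not prove decay in the plane, convergence to a single profile for large $M|F|$ in $\R^3$, or uniqueness in Corollary~\ref{cor:measure}.
\end{Rem}

\subsection{Main ideas of the proof}

We derive estimates from Liouville theorems by rescaling, a method developed for superlinear parabolic equations by Pol\'a\v cik--Quittner--Souplet \cite{PQS}. No global energy inequality is used, which is why the moment and Fisher hypotheses are not needed.

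\smallskip\noindent\textbf{(1) Ancient solutions without flow.}
In a frame moving with the fluid, only $\nabla u$ affects the first two equations. If the density is much larger than $|\nabla u|$, rescaling therefore leads to a bounded ancient solution with $u=0$. We show that such a solution has $n\equiv0$ or $c\equiv0$. Here we use two ideas of Shi--Wang--Yang: their normalized local entropy estimate, and the use of consumption to make the normalized density vanish \cite[Propositions~4.2 and~5.1]{SWY1}. They apply these on shrinking cylinders, and we apply them on expanding ones.

\smallskip\noindent\textbf{(2) Comparison with a passive scalar.}
By (1), the signal is nearly exhausted wherever $n$ is comparable to a large upper bound. On that set,
\[
n+\frac{|\nabla c|^2}{2c}+Bc
\]
is close to $n$, and it is a subsolution of $\partial_t+u\cdot\nabla-\Delta$ for a suitable constant $B$. Hence $n$ inherits Nash's estimate for passive scalars, up to a small error. For finite mass, the part of $\nabla u$ driven by buoyancy is of order at most $(\sup n)^{1-1/d}$. It is thus much smaller than a large density in every dimension, and uniform bounds follow.

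\smallskip\noindent\textbf{(3) Ancient solutions of finite mass.}
If decay at the rate \eqref{eq:n-decay} failed, we would obtain a nontrivial ancient solution of finite mass with $u\in L^\infty_tL^{d,\infty}_x$. Its signal may oscillate strongly, so the small-signal functionals $\int n^p\varphi(c)$ of \cite{Tao} do not apply. However, Harnack's inequality shows that the signal is depleted only where $n$ is bounded below. This allows us to use $\int n^2/(n+a(c))$ for a suitable function $a$. The integrand is almost linear in $n$ on the depleted set, so chemotaxis contributes little there.

\smallskip
Section~\ref{sec:prelim} collects the local theory and linear estimates. Sections~\ref{sec:L1}--\ref{sec:L2} carry out (1)--(3), and Section~\ref{sec:proofs} completes the proofs of the main results. The appendices contain the local construction and a lemma on $\cS_s$.

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $Q_R=(-R^2,0)\times B_R$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
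\[
\cL=\partial_t+u\cdot\nabla-\Delta .
\]

\section{Local theory and linear estimates}\label{sec:prelim}

\subsection{Local solutions}

\begin{Lem}\label{lem:local}
Let $d\ge2$. For data in $X$ with $n_0,c_0\ge0$ there is a unique maximal bounded mild solution on an interval $[0,T_{\max})$. It is classical for $t>0$, and $u$ is admissible on compact subintervals of $(0,T_{\max})$. Moreover $n\ge0$, $0\le c\le A$ and $\|n(t)\|_1=M$. If $T_{\max}<\infty$, then $\|n(t)\|_\infty+\|\nabla c(t)\|_\infty$ is unbounded as $t\uparrow T_{\max}$.

The same holds if the third formula of \eqref{eq:mild} is replaced by \eqref{eq:renorm} and the third factor of $X$ by $\BUC_\sigma$.
\end{Lem}

The proof is in Appendix~\ref{app:local}.

\subsection{Linear equations}

The Oseen kernel satisfies
\begin{equation}\label{eq:oseen}
\cK_s(x)=s^{-d/2}\cK_1(x/\sqrt s),\qquad |\nabla^j\cK_s(x)|\le C_j(\sqrt s+|x|)^{-d-j};
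\end{equation}
see \cite[Chapter~11]{LR}. Together with the $L^2$ boundedness of $\mathbb P$, this gives
\begin{equation}\label{eq:K}
\begin{aligned}
\|\cK_s*f\|_\infty&\le C\min\{s^{-1/2}\|f\|_d,\ s^{-d/2}\|f\|_1\},\\
\|\nabla\cK_s*f\|_\infty&\le C\min\{s^{-1/2}\|f\|_\infty,\ s^{-(d+1)/2}\|f\|_1\},\\
\|\cK_s*f\|_2&\le C\min\{\|f\|_2,\ s^{-d/4}\|f\|_1\}.
\end{aligned}
\end{equation}

For bounded divergence-free $u$, let $\cU(t,s)f$ denote the value at time $t$ of the bounded solution of $\cL v=0$ with $v(s)=f$. The operator $\cU(t,s)$ preserves positivity and is a contraction on $L^\infty$. Nash's estimate \cite{Nash} (see also \cite[Section~1]{SSSZ}) states that
\begin{equation}\label{eq:nash}
\|\cU(t,s)f\|_\infty\le C_d(t-s)^{-d/2}\|f\|_1,
\end{equation}
with $C_d$ independent of $u$. We also need the following consequence of a theorem of Seregin--Silvestre--\v Sver\'ak--Zlato\v s.

\begin{Lem}\label{lem:SSSZ}
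Let $u\in L^\infty(-\infty,0;L^\infty\cap L^{d,\infty}(\R^d))$ be divergence-free. Then every bounded solution $v\in W^{2,1}_{2,\rm loc}$ of $\cL v=0$ on $(-\infty,0)\times\R^d$ is constant.
\end{Lem}

\begin{proof}
By \cite[Theorem~1.2]{SSSZ}, if $D\in L^\infty_t\mathrm{BMO}_x$ is skew-symmetric, then every bounded ancient weak solution of $v_t=\dv((I-D)\nabla v)$ that satisfies the local energy inequality is constant. Take $D_{ij}=\Delta^{-1}(\partial_iu_j-\partial_ju_i)$. Then $\nabla D\in L^\infty_tL^{d,\infty}_x$, so $D\in L^\infty_t\mathrm{BMO}_x$ by Poincar\'e's inequality. Also $\dv(D\nabla v)=u\cdot\nabla v$. The local energy inequality holds with equality because $v\in W^{2,1}_{2,\rm loc}$.
\end{proof}

\subsection{Interior estimates and the Fisher identity}

For a constant $\mu\ge0$ and a divergence-free field $u$, consider
\begin{equation}\label{eq:sub}
\cL n=-\dv(n\nabla c),\qquad \cL c=-\mu nc .
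\end{equation}
Solutions of \eqref{eq:sub} are understood to be nonnegative and to lie in $W^{2,1}_{r,\rm loc}$ for all $r<\infty$. Unless stated otherwise, $\mu=1$. The system is invariant under the scaling
\begin{equation}\label{eq:scaling}
(n,c,u)\mapsto(n_R,c_R,u_R)(t,x)=(R^2n,c,Ru)(R^2t,Rx).
\end{equation}

\begin{Lem}\label{lem:interior}
Let $(n,c)$ solve \eqref{eq:sub} in $Q_1$ with $n,c,\mu,|u|,|\nabla u|\le\Theta$. For every $r<\infty$, the functions $n,c,\nabla c$ are bounded in $W^{2,1}_r(Q_{1/2})$ by $C(d,r,\Theta)$. In particular, $n,\nabla n,c,\nabla c,\nabla^2c$ have H\"older norms on $\overline{Q_{1/2}}$ bounded by $C(d,\Theta)$.
\end{Lem}

\begin{proof}
Let $r>d+2$. We use the interior $W^{2,1}_r$ estimate for equations with bounded drift, and the fact that functions in $W^{2,1}_r$ have H\"older continuous gradients \cite[Chapters~II and~IV]{LSU}. Apply these on three successively smaller cylinders to
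\begin{gather*}
\cL c=-\mu nc,\qquad \cL n+\nabla c\cdot\nabla n=-n\Delta c,\\
\cL\partial_ic=-\mu\,\partial_i(nc)-\partial_iu\cdot\nabla c,
\end{gather*}
in this order. At each stage the drift is bounded, and the right side is bounded in $L^r$, by the hypotheses and the preceding stages.
\end{proof}

Let $u$ be admissible and fix $(t_0,x_0)$. Solve $\xi'=u(t,\xi)$ with $\xi(t_0)=x_0$. Then $(n,c)(t,\xi(t)+y)$ solves \eqref{eq:sub} with the drift
\begin{equation}\label{eq:frame}
\tilde u(t,y)=u(t,\xi(t)+y)-u(t,\xi(t)),\qquad |\tilde u(t,y)|\le\|\nabla u(t)\|_\infty|y| .
\end{equation}
We call this the \emph{moving frame} at $(t_0,x_0)$. In this frame, Lemma~\ref{lem:interior} and \eqref{eq:scaling} give the following. If $c\le A$ and $n,|\nabla u|\le K$ on $(t-K^{-1},t]\times\R^d$, then
\begin{equation}\label{eq:grad}
\|\nabla c(t)\|_\infty\le C_1K^{1/2},\qquad \|\nabla n(t)\|_\infty\le C_1K^{3/2},\qquad C_1=C_1(d,A).
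\end{equation}

Finally, let $\alpha\ge0$ and $v=c+\alpha>0$. We have
\begin{align*}
\cL|\nabla c|^2&=-2|\nabla^2c|^2-2\nabla c\cdot\nabla(nc)-2(\nabla c\otimes\nabla c):\nabla u,\\
\cL v^{-1}&=ncv^{-2}-2v^{-3}|\nabla c|^2 .
\end{align*}
The product rule yields the Fisher identity, which underlies the entropy estimates of \cite{DLM,W12,SWY1}:
\begin{equation}\label{eq:fisher}
\cL\frac{|\nabla c|^2}{2v}=-v|\nabla^2\log v|^2-\frac cv\nabla n\cdot\nabla c-\frac{n|\nabla c|^2}{2v}-\frac{\alpha n|\nabla c|^2}{2v^2}-\frac{(\nabla c\otimes\nabla c):\nabla u}{v}.
\end{equation}

\section{Ancient solutions without flow}\label{sec:L1}

In this section $d\ge2$ and $u=0$, so that solutions of \eqref{eq:sub} are smooth. Put
\[
p=1+\frac1d,\qquad q=1+\frac2d,\qquad w=n+|\nabla c|^2 .
\]

\subsection{A reverse H\"older inequality}

The next lemma is a homogeneous form of the normalized entropy estimate of \cite[Proposition~4.2]{SWY1}; see also \cite[Lemma~2.4]{SWY2}. We include $|\nabla c|^2$ in the normalization so that the estimate also applies to small solutions.

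\begin{Lem}\label{lem:RH}
Let $(n,c)$ be a solution, smooth on $\overline{Q_1}$, with $n>0$ and $c\le A$. Then
\[
\|w\|_{L^q(Q_{1/2})}+\iint_{Q_{1/2}}n|\nabla c|^2\le C(d,A)\|w\|_{L^p(Q_1)} .
\]
\end{Lem}

\begin{proof}
Let $\lambda=\|w\|_{L^p(Q_1)}$, $v=1+c$ and $h=n\log(n/\lambda)-n+\lambda\ge0$. Then
\[
\cL h=-\frac{|\nabla n|^2}{n}+\nabla n\cdot\nabla c-\dv\Bigl(n\log\frac n\lambda\,\nabla c\Bigr).
\]
Add \eqref{eq:fisher} with $\alpha=1$, and use $v^{-1}\nabla n\cdot\nabla c\le\frac{|\nabla n|^2}{2n}+\frac{n|\nabla c|^2}{2v^2}$. This gives
\begin{equation}\label{eq:entropy}
\cL\Bigl(h+\frac{|\nabla c|^2}{2v}\Bigr)+\frac{|\nabla n|^2}{2n}+v|\nabla^2\log v|^2+\frac{n|\nabla c|^2}{2v}\le-\dv\Bigl(n\log\frac n\lambda\,\nabla c\Bigr).
\end{equation}
Test \eqref{eq:entropy} with $\zeta^2$, where the cutoff $\zeta$ equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. The flux term satisfies
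\[
2\zeta n\log\frac n\lambda\,\nabla c\cdot\nabla\zeta\le\zeta^2\frac{n|\nabla c|^2}{4v}+4v|\nabla\zeta|^2n\log^2\frac n\lambda .
\]
Since $h+n\log^2(n/\lambda)\le C\lambda(1+(n/\lambda)^p)$, the integral of $h+n\log^2(n/\lambda)+|\nabla c|^2$ over $Q_1$ is at most $C\lambda$. Using also $n\le h+2\lambda$, we obtain
\[
\sup_{-1/4<t<0}\int_{B_{1/2}}\bigl(n+|\nabla\log v|^2\bigr)+\iint_{Q_{1/2}}\bigl(|\nabla\sqrt n|^2+|\nabla^2\log v|^2+n|\nabla c|^2\bigr)\le C\lambda .
\]
Apply the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2q}$ on $Q_{1/2}$ to $\sqrt n$ and to $\nabla\log v$. Since $|\nabla c|\le(1+A)|\nabla\log v|$, the lemma follows.
\end{proof}

\subsection{The first Liouville theorem}

\begin{Prop}\label{prop:L1}
Let $(n,c)$ be a bounded solution of \eqref{eq:sub} on $(-\infty,0]\times\R^d$ with $u=0$ and $\mu=1$. Then $n\equiv0$ or $c\equiv0$.
\end{Prop}

\begin{proof}
Suppose that neither function vanishes identically. Then $c^*:=\sup c>0$. Also $n>0$ everywhere, by the strong maximum principle and forward uniqueness for the linear equation satisfied by $n$. With the scaling \eqref{eq:scaling}, set
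\[
w_R=n_R+|\nabla c_R|^2,\qquad E(R)=\|w_R\|_{L^p(Q_1)}=R^{2-\frac{d+2}p}\|w\|_{L^p(Q_R)} .
\]
By Lemma~\ref{lem:interior}, $w$ is bounded. Hence $0<E(R)\le CR^2$.

\step{1: $w_R\to0$ in measure on $Q_1$ as $R\to\infty$}
The function $V=c^*-c\ge0$ is a bounded supersolution of the heat equation with infimum zero. Given $\varepsilon>0$, choose $(t_0,x_0)$ with $V(t_0,x_0)\le\varepsilon$. Then
\[
\int\Gamma_{t_0-t}(x_0-y)V(t,y)\,dy\le\varepsilon\qquad\text{for all }t<t_0 .
\]
Fix $s\in(-1,0)$ and take $t=R^2s$. For large $R$ the kernel is at least $\kappa_sR^{-d}$ on $B_R$, where $\kappa_s>0$ depends only on $s$ and $d$. Thus
\[
\limsup_{R\to\infty}\int_{B_1}\bigl(c^*-c_R(s)\bigr)\le\varepsilon/\kappa_s .
\]
As $\varepsilon$ is arbitrary, dominated convergence gives $c_R\to c^*$ in $L^1(Q_1)$. Therefore
\[
|\nabla c_R|^2+n_Rc_R^2=-\tfrac12(\partial_t-\Delta)c_R^2
\]
tends to zero in distributions on $Q_1$. Being nonnegative, it tends to zero in $L^1_{\rm loc}(Q_1)$. Since $c^*>0$, the claim follows.

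\step{2: $E(R)\to0$ as $R\to\infty$}
For every $\varepsilon>0$, H\"older's inequality and Lemma~\ref{lem:RH} give
\[
E(R/2)\le C\|w_R\|_{L^p(Q_{1/2})}\le C\varepsilon+C\bigl|\{w_R>\varepsilon\}\cap Q_1\bigr|^{\frac1p-\frac1q}E(R).
\]
Let $0<\eta\le1/8$. By Step 1, $E(R)\le\eta(1+E(2R))$ for all large $R$. Iterating $k$ times, we find
\[
E(R)\le2\eta+C(4\eta)^kR^2 .
\]
Letting $k\to\infty$ shows that $E(R)\le2\eta$ for all large $R$.

\step{3: Smallness improves at smaller scales}
We claim that there are $\theta\in(0,1/4)$ and $\varepsilon_0>0$, depending only on $d$ and $c^*$, such that
\begin{equation}\label{eq:improve}
E(R)\le\varepsilon_0\quad\Longrightarrow\quad E(\theta R)\le\tfrac12E(R).
\end{equation}
By scaling, take $R=1$. Let $\lambda=E(1)\le1$, $N=n/\lambda$ and $Z=\nabla c/\sqrt\lambda$. Below, $o(1)$ denotes a quantity that tends to zero with $\lambda$, at a rate depending only on $d$ and $c^*$. Lemma~\ref{lem:RH} gives
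\begin{equation}\label{eq:NZ}
\|N\|_{L^q(Q_{1/2})}+\|Z\|_{L^{2q}(Q_{1/2})}+\iint_{Q_{1/2}}N|\nabla c|^2\le C .
\end{equation}
Moreover,
\[
N_t-\Delta N=-\dv(N\nabla c),\qquad Z_t-\Delta Z=-\nabla(\sqrt\lambda\,Nc).
\]
Both fluxes are $o(1)$ in $L^1(Q_{1/2})$. For the second this follows at once from \eqref{eq:NZ}. For the first, split at the level $N=k:=\lambda^{-1/4}$. With all integrals taken over $Q_{1/2}$,
\[
\iint N|\nabla c|\le k\iint|\nabla c|+\Bigl(k^{1-q}\iint N^q\Bigr)^{1/2}\Bigl(\iint N|\nabla c|^2\Bigr)^{1/2}\le C\bigl(k\sqrt\lambda+k^{-1/d}\bigr).
\]

Let $f$ be $N$ or a component of $Z$, and write its equation as $f_t-\Delta f=\dv g$. Put
\[
f_2(t)=\int_{-1/4}^t\dv e^{(t-s)\Delta}\bigl(g(s)\mathbf 1_{B_{1/2}}\bigr)\,ds,\qquad f_1=f-f_2 .
\]
Then $\|f_2\|_{L^1(Q_{1/2})}\le C\|g\|_{L^1(Q_{1/2})}=o(1)$. The function $f_1$ is caloric in $Q_{1/2}$ and bounded in $L^1$, so $|f_1|\le C$ on $Q_{1/4}$. By \eqref{eq:NZ} and interpolation, $f_2$ is $o(1)$ in $L^p(Q_{1/4})$ if $f=N$, and in $L^{2p}(Q_{1/4})$ otherwise. Hence
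\[
E(\theta)=\lambda\,\theta^{2-\frac{d+2}p}\bigl\|N+|Z|^2\bigr\|_{L^p(Q_\theta)}\le\lambda\Bigl(C\theta^2+\theta^{2-\frac{d+2}p}o(1)\Bigr).
\]
Choosing first $\theta$ and then $\varepsilon_0$ proves \eqref{eq:improve}.

By Step 2, $E(\theta^{-k})\le\varepsilon_0$ for all large $k$. Iterating \eqref{eq:improve} gives $E(1)\le2^{-k}\varepsilon_0$ for these $k$. This contradicts $E(1)>0$.
\end{proof}

\section{Density bounds in a prescribed flow}\label{sec:comparison}

\subsection{Comparison with a passive scalar}

\begin{Prop}\label{prop:comparison}
Let $d\ge2$, $A\ge0$ and $0<\delta<1$. There is $\Lambda=\Lambda(d,A,\delta)\ge1$ with the following property. Let $u$ be admissible and let $(n,c)$ solve \eqref{eq:sub} on $(t_0,T]\times\R^d$. Suppose that, for some $K>0$,
\[
c\le A,\qquad n\le K,\qquad |\nabla u|\le K/\Lambda .
\]
Then
\begin{equation}\label{eq:comparison}
n(t)\le\cU(t,s)n(s)+\delta K\qquad\text{for }t_0+\Lambda/K\le s\le t\le T .
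\end{equation}
\end{Prop}

\begin{proof}
By \eqref{eq:scaling} we may take $K=1$. If $c$ vanishes at one point, then $c\equiv0$ by the strong maximum principle and forward uniqueness, and $n(t)=\cU(t,s)n(s)$. So assume $c>0$.

\step{1: The signal is exhausted where the density is large}
Let $\eta>0$. We claim that, if $\Lambda$ is large in terms of $d,A,\delta,\eta$, then for $t\ge t_0+\Lambda$,
\begin{equation}\label{eq:exhaust}
n(t,x)\ge\delta/2\quad\Longrightarrow\quad c(t,\cdot)+|\nabla^2c(t,\cdot)|\le\eta\ \text{ on }B_1(x).
\end{equation}
Otherwise there are counterexamples with $\Lambda_k\to\infty$ at points $(t_k,x_k)$. Pass to the moving frame at $(t_k,x_k)$ and shift $t_k$ to $0$. The new solutions are defined on $(-\Lambda_k,0]\times\R^d$. By \eqref{eq:frame}, their drifts tend to zero locally uniformly, together with their gradients. By Lemma~\ref{lem:interior}, along a subsequence $n_k$, $\nabla n_k$, $c_k$, $\nabla c_k$ and $\nabla^2c_k$ converge locally uniformly on $(-\infty,0]\times\R^d$.

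The limit is a bounded ancient solution without flow, with $n(0,0)\ge\delta/2$. Proposition~\ref{prop:L1} shows that its signal vanishes identically. Thus \eqref{eq:exhaust} holds for large $k$, which is a contradiction.

At a point as in \eqref{eq:exhaust}, Taylor's formula and $c\ge0$ give $r|\nabla c|\le c+\eta r^2/2$ for $0<r\le1$. Taking $r=\sqrt{c/\eta}$, we obtain
\begin{equation}\label{eq:fisher-small}
c\le\eta,\qquad \frac{|\nabla c|^2}{2c}\le2\eta .
\end{equation}

\step{2: A subsolution}
Let $D$ be the subset of $[s,T]\times\R^d$ on which $n>\delta/2$. By \eqref{eq:grad}, $|\nabla n|\le C_1$ there. Set
\[
B=\frac d4+\frac{4C_1^2}{\delta^2},\qquad W=n+\frac{|\nabla c|^2}{2c}+Bc .
\]
Since $\Delta c=c\Delta\log c+|\nabla c|^2/c$, the identity \eqref{eq:fisher} with $\alpha=0$ gives
\[
\cL W\le-c|\nabla^2\log c|^2-nc\,\Delta\log c-2\nabla n\cdot\nabla c-\Bigl(\frac32n-|\nabla u|\Bigr)\frac{|\nabla c|^2}c-Bnc .
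\]
By Young's inequality,
\[
-nc\,\Delta\log c\le c|\nabla^2\log c|^2+\frac d4n^2c,\qquad
-2\nabla n\cdot\nabla c\le n\frac{|\nabla c|^2}c+c\frac{|\nabla n|^2}n .
\]
If $\Lambda\ge4/\delta$, it follows that
\begin{equation}\label{eq:subsolution}
\cL W\le-\Bigl(\frac n2-|\nabla u|\Bigr)\frac{|\nabla c|^2}c-nc\Bigl(B-\frac d4n-\frac{|\nabla n|^2}{n^2}\Bigr)\le0\qquad\text{in }D .
\end{equation}

\step{3: The maximum principle}
Fix $\eta=\delta/(8+4B)$, and take $\Lambda\ge4/\delta$ as in Step 1. By \eqref{eq:fisher-small}, $n\le W\le n+\delta/4$ in $D$. Hence
\[
Y=W-\cU(t,s)n(s)-\delta
\]
is negative at the points of $D$ where $n<3\delta/4$ or $t=s$. By \eqref{eq:subsolution}, the function $Y_+$, extended by zero outside $D$, is a bounded continuous weak subsolution of $\cL$ on $[s,T]\times\R^d$. It vanishes at time $s$, so it vanishes identically. This proves \eqref{eq:comparison} in $D$. Outside $D$ we have $n\le\delta/2$.
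\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}

Let $H$ be the sum in parentheses on the right side of the asserted estimate. If $H=0$, then $n\equiv0$ and $c$ is constant. Otherwise we scale so that $H=1$.

\step{1: A short initial interval}
Suppose that $\cL f=\dv g$, with $f$ bounded and continuous and $g$ bounded. In the moving frame at $(t,x)$ this equation becomes $f_s-\Delta f=\dv(g-\tilde uf)$, with $|\tilde u|\le|y|$. Evaluate Duhamel's formula at $y=0$ and use $\int|y||\nabla\Gamma_s(y)|\,dy\le C$. We get
\[
\|f(t)\|_\infty\le\|f(0)\|_\infty+C\sqrt t\,\sup_{s\le t}\|g(s)\|_\infty+Ct\,\sup_{s\le t}\|f(s)\|_\infty .
\]
Apply this to $\cL n=-\dv(n\nabla c)$ and, for unit vectors $e$, to $\cL\partial_ec=-\dv(nc\,e+c\,\partial_eu)$. The continuous function $m(t)=\sup_{s\le t}\max\{\|n(s)\|_\infty,\|\nabla c(s)\|_\infty\}$ then satisfies
\[
m\le1+C\sqrt t\,(m^2+Am+A)+Ctm .
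\]
Hence $m(t)\le2$ for $t\le\min\{\tau_0,T\}$, where $\tau_0=\tau_0(d,A)\in(0,1]$.

\step{2: All later times}
Let $T>\tau_0$, $K=\sup_{[0,T]\times\R^d}n$ and $\Lambda=\Lambda(d,A,1/2)$. If $K\ge\Lambda/\tau_0$, then Proposition~\ref{prop:comparison} applies with $t_0=0$ and $s=\tau_0$, and it gives $K\le2+K/2$. In all cases, therefore, $K\le K_1:=\max\{4,\Lambda/\tau_0\}$. Finally, \eqref{eq:grad} with $K_1$ in place of $K$ bounds $\nabla c$ for $t\ge\tau_0$. \qed

\section{Ancient solutions of finite mass}\label{sec:L2}

\begin{Prop}\label{prop:L2}
Let $d\ge3$ and $\mu\ge0$, and let $u\in L^\infty(-\infty,0;W^{1,\infty}\cap L^{d,\infty}(\R^d))$ be divergence-free. Let $(n,c)$ be a bounded solution of \eqref{eq:sub} on $(-\infty,0]\times\R^d$ with $\sup_t\|n(t)\|_1<\infty$. Then $n\equiv0$ and $c$ is constant.
\end{Prop}

\begin{proof}
Constants in this proof may depend on the solution. By Lemma~\ref{lem:interior}, $\nabla n$, $\nabla c$ and $\nabla^2c$ are bounded.

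\step{1: The signal deficit is a potential}
By \eqref{eq:nash},
\begin{equation}\label{eq:tail}
\|\cU(t,s)n(s)\|_\infty\le C\min\{1,(t-s)^{-d/2}\}.
\end{equation}
Since $d\ge3$, the integral
\[
V(t)=\mu\int_{-\infty}^t\cU(t,s)(nc)(s)\,ds\ge0
\]
converges uniformly in $x$. By Duhamel's formula, $c+V$ is the locally uniform limit of $\cU(t,-T)c(-T)$ as $T\to\infty$. It is therefore a bounded ancient solution of $\cL v=0$. By Lemma~\ref{lem:SSSZ} it equals a constant $c^*$. Thus
\begin{equation}\label{eq:deficit}
V=c^*-c\in[0,c^*],\qquad \cL V=\mu nc\ge0 .
\end{equation}

\step{2: The deficit is small where the density is small}
We claim that there is $\varepsilon_1>0$ such that
\begin{equation}\label{eq:dichotomy}
n(t,x)\le\varepsilon_1\quad\Longrightarrow\quad V(t,x)\le\tfrac14 .
\end{equation}
Let $0<\sigma<1<T$ and $R\ge1$. The density solves a linear parabolic equation with bounded coefficients. Harnack's inequality \cite{AS} therefore gives
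\[
n\le C_{\sigma,T,R}\,n(t,x)\qquad\text{on }[t-T,t-\sigma]\times B_R(x),
\]
with a constant independent of $(t,x)$. Since $u$ is bounded, $(\tau,y)\mapsto\langle y-x\rangle+C(\tau-s)$ is a supersolution of $\cL$ for large $C$. Consequently,
\[
\bigl[\cU(t,s)\mathbf 1_{\R^d\setminus B_R(x)}\bigr](x)\le CT/R\qquad\text{for }t-T\le s\le t .
\]
We use these two bounds for $s\in[t-T,t-\sigma]$, and \eqref{eq:tail} for the remaining $s$. This gives
\[
V(t,x)\le C\sigma+CT^{1-d/2}+CT^2/R+CT\,C_{\sigma,T,R}\,n(t,x).
\]
Choosing $\sigma$ and $T$, then $R$, and then $\varepsilon_1$ proves \eqref{eq:dichotomy}.

\step{3: A Lyapunov functional}
Set
\[
\varepsilon=2\varepsilon_1e^{-4c^*},\qquad a=\varepsilon(2-e^{-4V})\in[\varepsilon,2\varepsilon],\qquad \Psi=\frac{n^2}{n+a},\qquad J=a\nabla n-n\nabla a .
\]
By \eqref{eq:deficit}, $\cL a\ge16\varepsilon e^{-4V}|\nabla c|^2$. Regarding $\Psi$ as a function of $(n,a)$, we have
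\[
\Psi_n=1-\frac{a^2}{(n+a)^2},\qquad \Psi_a=-\frac{n^2}{(n+a)^2},\qquad \nabla(\Psi_n)=\frac{2aJ}{(n+a)^3}.
\]
Its Hessian form, evaluated at $(\nabla n,\nabla a)$, equals $2|J|^2/(n+a)^3$. Therefore
\begin{align*}
\cL\Psi+\dv(n\Psi_n\nabla c)
&=\frac{2an\,J\cdot\nabla c-2|J|^2}{(n+a)^3}-\frac{n^2}{(n+a)^2}\cL a\\
&\le-\frac{|J|^2}{(n+a)^3}-\frac{n^2|\nabla c|^2}{(n+a)^2}\Bigl(16\varepsilon e^{-4V}-\frac{a^2}{n+a}\Bigr).
\end{align*}
We check that $a^2/(n+a)\le8\varepsilon e^{-4V}$ everywhere. If $V\le1/4$, this follows from $a^2/(n+a)\le2\varepsilon$. If $V>1/4$, then $n>\varepsilon_1$ by \eqref{eq:dichotomy}, and so
\[
\frac{a^2}{n+a}\le\frac{4\varepsilon^2}{\varepsilon_1}=8\varepsilon e^{-4c^*}\le8\varepsilon e^{-4V}.
\]
Since $n$ is bounded and $\varepsilon|\nabla n|\le|J|+4\varepsilon n|\nabla c|$, we conclude that
\begin{equation}\label{eq:lyapunov}
\cL\Psi+\dv(n\Psi_n\nabla c)\le-\kappa|\nabla n|^2
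\end{equation}
for some $\kappa>0$.

\step{4: Nash's argument}
Integrate \eqref{eq:lyapunov} against spatial cutoffs of radius $R$ and let $R\to\infty$. The error terms vanish because $0\le\Psi\le n$, $0\le\Psi_n\le1$, the mass is bounded, and $u,\nabla c$ are bounded. Thus $y(t)=\int\Psi(t)$ satisfies
\[
y(t)+\kappa\int_s^t\|\nabla n\|_2^2\le y(s)\le\sup_\tau\|n(\tau)\|_1\qquad(s<t\le0).
\]
In particular, $y$ is nonincreasing. We have $y\le\varepsilon^{-1}\|n\|_2^2$, and Nash's inequality states that $\|n\|_2^{2+4/d}\le C\|\nabla n\|_2^2\|n\|_1^{4/d}$. Hence
\[
(t-s)\,y(t)^{1+2/d}\le C .
\]
Letting $s\to-\infty$ gives $y\equiv0$. So $n\equiv0$, $V\equiv0$ and $c\equiv c^*$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Uniform bounds and decay}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants in this proof depend only on $d$ and on fixed upper bounds for $M$, $A$, $\|u_0\|_2$ and $G$. Let $(n,c,u)$ be the solution from Lemma~\ref{lem:local}.

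\step{1: Smoothing and global existence}
Let $m(t)=\min\{t,1\}$. Fix $T<T_{\max}$ and set
\[
S=\max\Bigl\{1,\ \sup_{0<t\le T}m(t)^{d/2}\|n(t)\|_\infty\Bigr\}<\infty .
\]
Fix $t\in(0,T]$ and write $m=m(t)$. For $s\in[t-m/2,t]$ we have $m(s)\ge m/2$, so
\[
n(s)\le K:=2^{d/2}Sm^{-d/2}.
\]
Let $s\in[t-m/4,t]$ and $\varepsilon=\frac12S^{-1/d}$. Split the Duhamel integral for $\nabla u(s)$ at the time lag $\varepsilon^2m\le m/4$. By \eqref{eq:K} and $m\le1$,
\begin{equation}\label{eq:strain}
\begin{aligned}
\|\nabla u(s)\|_\infty&\le Cm^{-\frac{d+2}4}+CK\int_0^{\varepsilon^2m}r^{-\frac12}\,dr+C\int_{\varepsilon^2m}^\infty r^{-\frac{d+1}2}\,dr\\
&\le C\varepsilon K+C\varepsilon^{1-d}m^{-d/2}\le CS^{-1/d}K .
\end{aligned}
\end{equation}
Let $\delta=2^{-d/2-1}$ and $\Lambda=\Lambda(d,A,\delta)$. Choose $S_0\ge8\Lambda$ so that the last member of \eqref{eq:strain} is at most $K/\Lambda$ whenever $S\ge S_0$.

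Suppose that $S\ge S_0$. Then $Km\ge S\ge8\Lambda$, so Proposition~\ref{prop:comparison} applies with $t_0=t-m/4$ and $s=t-m/8$. Together with \eqref{eq:nash}, it gives
\[
m^{d/2}\|n(t)\|_\infty\le CM+S/2 .
\]
Taking the supremum over $t$ yields $S\le2CM$. In all cases, then, $S\le C$ independently of $T$.

It follows that $n,|\nabla u|\le Cm^{-d/2}$ on $[t-m/4,t]$, where we may take $C\ge4$. By \eqref{eq:grad},
\begin{equation}\label{eq:smoothing}
\|n(t)\|_\infty+\|\nabla c(t)\|_\infty^2\le C\min\{t,1\}^{-d/2},\qquad 0<t<T_{\max}.
\end{equation}
Lemma~\ref{lem:local} now gives $T_{\max}=\infty$.

\step{2: Rescaling at large times}
Let $\rho(t)=\sup_x\bigl(n^{1/d}+|\nabla c|\bigr)(t,x)$, which is continuous in $t$. We claim that
\begin{equation}\label{eq:rho}
\sqrt{t-1}\,\rho(t)\le C\qquad\text{for }t\ge1 .
\end{equation}
Suppose not. Then there are solutions $(n^k,c^k,u^k)$, with forces $F^k$ and with the same upper bounds on the four parameters, and times $t_k>1$, such that
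\[
S_k:=\sqrt{t_k-1}\,\rho_k(t_k)=\max_{1\le t\le t_k}\sqrt{t-1}\,\rho_k(t)\longrightarrow\infty .
\]
Put $R_k=1/\rho_k(t_k)$. By \eqref{eq:smoothing}, $R_k\ge1/C$. Define the mass-preserving rescaling
\[
(N_k,c_k,u_k)(s,y)=(R_k^dn^k,\ c^k,\ R_ku^k)(t_k+R_k^2s,\ x_k+R_ky),
\]
where $x_k$ is chosen so that
\begin{equation}\label{eq:nontrivial}
N_k(0,0)^{1/d}+|\nabla c_k(0,0)|\ge\tfrac12 .
\end{equation}
This triple solves \eqref{eq:sub} with $\mu_k=R_k^{2-d}\le C$, and $\|N_k(s)\|_1\le C$ for all $s$ in its domain. The interval $I_k=[-S_k^2/2,0]$ corresponds to $(t_k+1)/2\le t\le t_k$. By the choice of $t_k$, we have $N_k\le2^{d/2}$ on $I_k$.

\step{3: The rescaled velocity}
For $s\in I_k$, the original time satisfies $t\ge\max\{1,S_k^2R_k^2/2\}$. Hence
\[
R_k^{1+j}\|\nabla^je^{t\Delta}u_0^k\|_\infty\le CR_k^{1+j}t^{-\frac d4-\frac j2}\le CS_k^{-1-j}\longrightarrow0,\qquad j=0,1 .
\]
The remaining part of $u_k$ is
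\[
v_k(s)=\int_0^{s+t_k/R_k^2}\cK_r*f_k(s-r)\,dr,\qquad f_k=R_k^{3-d}N_k\,F^k(x_k+R_k\,\cdot).
\]
Since $d\ge3$, we have $|f_k|\le CN_k$. Let $1-S_k^2/2\le s\le0$. In each line of \eqref{eq:K}, use the first bound for $r\le1$ and the second for $r\ge1$. This gives $\|v_k(s)\|_{W^{1,\infty}}\le C$.

Splitting the integral at $r=\tau\ge1$, we also obtain $v_k(s)=v'+v''$ with
\[
\|v'\|_2\le C\int_0^\tau\min\{1,r^{-d/4}\}\,dr\le C_2\tau^{1/4},\qquad
\|v''\|_\infty\le C\int_\tau^\infty r^{-d/2}\,dr\le C_2\tau^{-1/2}.
\]
By Chebyshev's inequality, $|\{|v_k(s)|>2C_2\tau^{-1/2}\}|\le\tau^{3/2}$ for all $\tau\ge1$. Thus $v_k(s)$ is bounded in $L^{3,\infty}\cap L^\infty$, and hence in $L^{d,\infty}$.

\step{4: Passage to the limit}
Along a subsequence, $\mu_k\to\mu\ge0$, and $u_k$ converges weakly-$*$ on finite time intervals to a divergence-free field in $L^\infty(-\infty,0;W^{1,\infty}\cap L^{d,\infty})$. By Lemma~\ref{lem:interior}, we may also assume that $N_k$, $c_k$ and their gradients converge locally uniformly on $(-\infty,0]\times\R^d$.

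The limit is a bounded solution of \eqref{eq:sub}, and its mass is bounded by Fatou's lemma. By Proposition~\ref{prop:L2}, its density vanishes and its signal is constant. This contradicts \eqref{eq:nontrivial} and proves \eqref{eq:rho}.

Estimates \eqref{eq:n-decay} and \eqref{eq:c-decay} follow from \eqref{eq:smoothing} for $t\le2$, and from \eqref{eq:rho} for $t\ge2$. In particular, $\|n(s)\|_d\le Cs^{-(d-1)/2}$. Now split the third integral in \eqref{eq:mild} at $t/2$. Using the second bounds of \eqref{eq:K} on $(0,t/2)$ and the first bounds on $(t/2,t)$ gives \eqref{eq:u-decay}. The last assertion of the theorem follows because the solution belongs to $C([0,1];X)$.
\end{proof}

\subsection{Data of infinite mass}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Fix a cutoff $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$.

\step{1: The a priori estimate}
Replace $n_0$ by $n_0\chi(\cdot/k)$, and let $(n_k,c_k,u_k)$ be the solution given by the last part of Lemma~\ref{lem:local}. Let $Y(t)$ be the supremum over $[0,t]$ of the left side of \eqref{eq:exp} for this solution. Since $\nabla\cS_sf=\nabla\cK_s*f$, estimate \eqref{eq:K} shows that $Y$ is finite on the interval of existence. Together with Theorem~\ref{thm:flow}, it also gives
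\[
Y(t)\le C_0Y(0)+C_0G\int_0^tr^{-1/2}Y(t-r)\,dr,\qquad C_0=C_0(d,A).
\]
Here we used that the right side is nondecreasing in $t$. For $G>0$, multiply by $e^{-\gamma t}$ with $\gamma=4\pi C_0^2G^2$ and take suprema. Since $C_0G\int_0^\infty r^{-1/2}e^{-\gamma r}dr=1/2$, we obtain
\[
Y(t)\le2C_0Y(0)e^{\gamma t}.
\]
For $G=0$ this is immediate. So the approximate solutions are global, and they satisfy \eqref{eq:exp} uniformly in $k$.

\step{2: Existence}
By Lemma~\ref{lem:S}, $|u_k|\le C_T\langle x\rangle$ on $[0,T]\times\R^d$. By Lemma~\ref{lem:interior}, along a subsequence $n_k$, $c_k$ and their gradients converge locally uniformly for $t>0$. By Lemma~\ref{lem:S} and dominated convergence, the limit satisfies \eqref{eq:renorm}, the first two formulas of \eqref{eq:mild}, and \eqref{eq:exp}. These formulas give continuity up to $t=0$.

To verify the Stokes equations in a ball $B_R$, split $nF=f_1+f_2$ with $f_1=\chi(\cdot/2R)nF$. The force $f_1$ is bounded, compactly supported in space, and H\"older continuous for $t>0$. Its contribution to \eqref{eq:renorm} is a classical Stokes flow plus a $C^1$ function of time. Away from the origin, $\cK_s$ is smooth and caloric up to $s=0$, and $\cK_0$ is a Hessian. Applying $\partial_t-\Delta$ to the contribution of $f_2$ therefore gives
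\[
\int\bigl[\cK_0(x-y)-\cK_1(-y)\bigr]f_2(t,y)\,dy,
\]
which is a gradient in $B_R$. Thus $u$ solves the Stokes equations classically. Schauder estimates then show that $n$ and $c$ are classical.

\step{3: Uniqueness}
Let $(\bar n,\bar c,\bar u)$ be the difference of two solutions, indexed by $1$ and $2$, on $[0,T]$. With the drift $u_1$ in $\cL$,
\[
\cL\bar n=-\dv(\bar n\nabla c_1+n_2\nabla\bar c+n_2\bar u),\qquad
\cL\bar c=-\bar u\cdot\nabla c_2-\bar nc_1-n_2\bar c .
\]
Let $\varrho=\langle x\rangle^{-d-1}$, and let $\|\cdot\|_\varrho$ be the norm of $L^2(\varrho\,dx)$. Since $|u_1|\le C\langle x\rangle$, we have $|\nabla\varrho|+|u_1\cdot\nabla\varrho|\le C\varrho$, and $u_1\cdot\nabla(\chi(\cdot/R))$ is bounded uniformly in $R\ge1$. Test the two equations with $\bar n\varrho\chi(\cdot/R)^2$ and $\bar c\varrho\chi(\cdot/R)^2$, and let $R\to\infty$. This gives
\begin{align*}
\|\bar n(t)\|_\varrho^2&\le C\int_0^t\bigl(\|\bar n\|_\varrho^2+\|\nabla\bar c\|_\varrho^2+\|\bar u\|_\varrho^2\bigr),\\
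\|\bar c(t)\|_\varrho^2+\int_0^t\|\nabla\bar c\|_\varrho^2&\le C\int_0^t\bigl(\|\bar n\|_\varrho^2+\|\bar c\|_\varrho^2+\|\bar u\|_\varrho^2\bigr).
\end{align*}
By Lemma~\ref{lem:S}, $\|\bar u(t)\|_\varrho^2\le C\int_0^t\|\bar n\|_\varrho^2$. Gronwall's inequality shows that all three differences vanish.
\end{proof}

\subsection{Optimality, profiles, and measure data}

In the next two proofs, constants may depend on the solution. Theorem~\ref{thm:main} then gives $\|u(t)\|_\infty+\|\nabla c(t)\|_\infty\le Ct^{-1/2}$ for all $t>0$. Testing the density equation with $1-\chi(2\,\cdot/R)$, we find
\[
\int_{|x|>R}n(s)\le\int_{|x|>R/2}n_0+C\Bigl(\frac t{R^2}+\frac{\sqrt t}R\Bigr),\qquad 0\le s\le t .
\]
Therefore
\begin{equation}\label{eq:tight}
\lim_{\ell\to\infty}\ \sup_{t\ge1}\ \sup_{0\le s\le t}\int_{|x|>\ell\sqrt t}n(s)=0 .
\end{equation}
We write $\cV[N](t)=\int_0^t\cK_{t-s}*(NF)(s)\,ds$.

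\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The upper bounds for $n$ follow from \eqref{eq:n-decay} and mass conservation. Choose $\ell$ so that the double supremum in \eqref{eq:tight} is at most $M/4$. H\"older's inequality on $B_{\ell\sqrt t}$ gives the lower bounds for $n$.

Now let $d=3$ and let $F\ne0$ be constant. Since $\|e^{t\Delta}u_0\|_r\le Ct^{-3/4+3/(2r)}$, it suffices to treat $v=\cV[n]$. By \eqref{eq:K} and \eqref{eq:n-decay}, $\|v(t)\|_2\le Ct^{1/4}$ and $\|v(t)\|_\infty\le Ct^{-1/2}$. Interpolation gives the upper bounds.

The even continuous function $\Phi(y)=F\cdot\cK_1(y)F$ has a nonnegative, nonzero Fourier transform. Thus $\Phi(0)>0$ and $|\Phi|\le\Phi(0)$. Choose $L$ so that $\Phi\ge\frac23\Phi(0)$ on $B_{\ell/\sqrt L}$. With $\sigma=(L+1)t-s$, we have for $t\ge1$
\begin{align*}
F\cdot\bigl(e^{Lt\Delta}v(t)\bigr)(0)&=\int_0^t\sigma^{-3/2}\int\Phi(y/\sqrt\sigma)\,n(s,y)\,dy\,ds\\
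&\ge\Bigl(\frac23\cdot\frac34-\frac14\Bigr)M\Phi(0)(L+1)^{-3/2}t^{-1/2}.
\end{align*}
The left side is at most $Ct^{-3/(2r)}\|v(t)\|_r$, which gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
Let $c_\infty$ be the limit of $c_0$.

\step{1: Compactness}
By \eqref{eq:nash} and \eqref{eq:n-decay},
\[
\|c(t)-c_\infty\|_\infty\le\|\cU(t,0)(c_0-c_\infty)\|_\infty+C\int_0^t\min\{s^{-d/2},(t-s)^{-d/2}\}\,ds .
\]
The integral is $O(t^{1-d/2})$. The first term also tends to zero as $t\to\infty$, because $c_0-c_\infty$ is a uniform limit of integrable functions.

For $R\ge1$ set $(N_R,c_R,u_R)(t,x)=(R^dn,c,Ru)(R^2t,Rx)$. This triple solves \eqref{eq:sub} with $\mu=R^{2-d}$, and
\[
\|N_R(t)\|_1=M,\qquad N_R\le Ct^{-d/2},\qquad |u_R|+|\nabla c_R|\le Ct^{-1/2}.
\]
By \eqref{eq:u-decay} and Lemma~\ref{lem:interior}, $\nabla N_R$ and $\nabla^2c_R$ are bounded on $\{t\ge\tau\}$ for every $\tau>0$, uniformly in $R$. Interpolation gives $\|\nabla c_R(t)\|_\infty\to0$ for each $t>0$.

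Every sequence $R\to\infty$ has a subsequence along which $N_R\to N$ locally uniformly for $t>0$. By \eqref{eq:tight} and the gradient bound, $N_R(t)\to N(t)$ in $L^1\cap L^\infty$ for each $t>0$. If $d\ge4$, then $u_R(t)\to U(t):=0$ uniformly, by \eqref{eq:u-decay}. If $d=3$ and $F$ is constant, then $u_R(t)\to U(t):=\cV[N](t)$ uniformly, by \eqref{eq:K} and dominated convergence. Passing to the limit in the first formula of \eqref{eq:mild}, we obtain
\begin{equation}\label{eq:limit}
N(t)=M\Gamma_t-\int_0^t\dv e^{(t-s)\Delta}(NU)(s)\,ds .
\end{equation}
For $d\ge4$ this says $N=M\Gamma_t$, and evaluating at $t=1$ proves (i).

\step{2: Dimension three}
Suppose that the convergence in (i) holds. Then $N=M\Gamma_t$, and \eqref{eq:limit} gives $U\cdot\nabla\Gamma_t=0$. Hence $U\cdot x=0$, and so $U(t,0)=0$ by continuity. But $F\cdot U(t,0)=M\Phi(0)t^{-1/2}>0$, a contradiction.

For the last assertion, let $\|N\|_*=\sup_{t>0}\bigl(\|N(t)\|_1+t^{3/2}\|N(t)\|_\infty\bigr)$. In the rest of the proof the constants are absolute. Every limit $N$ is a passive scalar of mass $M$ for $t>0$, so $\|N\|_*\le CM$ by \eqref{eq:nash}. Splitting the time integrals at $t/2$ gives
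\[
\|\cV[N](t)\|_\infty\le C|F|\,\|N\|_*\,t^{-1/2},\qquad
\Bigl\|\int_0^t\dv e^{(t-s)\Delta}\bigl(N'\cV[N]\bigr)\,ds\Bigr\|_*\le C|F|\,\|N\|_*\|N'\|_* .
\]
By \eqref{eq:limit}, any two limits satisfy $\|N-N'\|_*\le CM|F|\,\|N-N'\|_*$. If $M|F|$ is small, the limit is therefore unique and is determined by $M$ and $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
The data $e^{\Delta/k}(n_0,c_0,u_0)$ lie in $X$, and the corresponding solutions satisfy \eqref{eq:n-decay}--\eqref{eq:u-decay} uniformly in $k$. By Lemma~\ref{lem:interior}, along a subsequence $n_k$, $c_k$ and their gradients converge locally uniformly for $t>0$. Since $\cK_s$ vanishes at infinity and the masses are bounded, \eqref{eq:K} and dominated convergence allow us to pass to the limit in the third formula of \eqref{eq:mild}. The limit solves \eqref{eq:system}, satisfies the same estimates, and is classical for $t>0$ by Schauder theory.

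For $t\le1$ we have $\|u_k(t)\|_\infty+\|\nabla c_k(t)\|_\infty\le Ct^{-3/4}$ and $\|n_kc_k(t)\|_1\le AM$. Testing the first two equations with $\varphi\in C_c^\infty(\R^3)$ gives
\[
\Bigl|\int\bigl(n_k(t)-n_k(0)\bigr)\varphi\Bigr|+\Bigl|\int\bigl(c_k(t)-c_k(0)\bigr)\varphi\Bigr|\le C_\varphi t^{1/4}.
\]
This bound passes to the limit. Finally, $\|u(t)-e^{t\Delta}u_0\|_2\le Ct^{1/4}$ by \eqref{eq:K}.
\end{proof}

\appendix

\section{Local well-posedness}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We follow \cite[Appendix~A]{SWY1}, replacing its three-dimensional Stokes bound by \eqref{eq:K}. Consider the ball of radius $R$ in $C([0,\tau];X)$, with $\tau\le1$. On this ball, $n(\nabla c+u)$ is bounded by $CR^2$ in $L^1\cap L^\infty$, and $nc+u\cdot\nabla c$ is bounded by $CR^2$ in $L^\infty$. The force $nF$ is bounded by $CGR$ in $L^2\cap L^d$. Differences satisfy the corresponding Lipschitz bounds.

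By \eqref{eq:K} and $\|\nabla\Gamma_s\|_1\le Cs^{-1/2}$, the integral terms in \eqref{eq:mild} define a map that vanishes at zero and has Lipschitz constant at most $C(R+G)\sqrt\tau$. The contraction principle gives existence and uniqueness, with a lifespan bounded below in terms of $G$ and the norm of the data. For \eqref{eq:renorm} the same argument applies, because $b$ is locally bounded and $\|\cS_sf-\cK_s*f\|_\infty\le C\|f\|_1$.

By \eqref{eq:K}, $\nabla u$ is bounded on compact subintervals of $(0,T_{\max})$. Interior $L^r$ estimates for the heat equation give $c\in W^{2,1}_{r,\rm loc}$ and $\nabla n\in L^r_{\rm loc}$, and then $n\in W^{2,1}_{r,\rm loc}$. These bounds hold for every $r<\infty$ and are uniform under spatial translations. Thus $nF$ is H\"older continuous for $t>0$, and Schauder estimates show in turn that $u$, $c$ and $n$ are classical.

The maximum principle gives $n\ge0$ and $0\le c\le A$. Integrating the first formula of \eqref{eq:mild} gives $\|n(t)\|_1=M$. If $n$ and $\nabla c$ stay bounded up to a finite time, then by \eqref{eq:K} so does the full norm of the solution, and the solution can be continued.
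\end{proof}

\section{A lemma on the renormalized Oseen operator}

\begin{Lem}\label{lem:S}
Let $0<s\le T$ and $\varrho=\langle x\rangle^{-d-1}$. Then, for bounded $f$,
\[
\int\bigl|\cK_s(x-y)-\cK_1(-y)\bigr|\,dy\le C_Ts^{-1/2}\langle x\rangle,\qquad
\|\cS_sf\|_{L^2(\varrho\,dx)}\le C_T\|f\|_{L^2(\varrho\,dx)} .
\]
\end{Lem}

\begin{proof}
By \eqref{eq:oseen} and $\partial_s\cK_s=\Delta\cK_s$,
\begin{equation}\label{eq:far}
\bigl|\cK_s(x-y)-\cK_1(-y)\bigr|\le C_T\langle x\rangle|y|^{-d-1}\qquad\text{if }|y|\ge2|x|+1 .
\end{equation}
On the complementary ball, apply $|\cK_s(z)|\le Cs^{-1/2}|z|^{1-d}$ to each term separately. This proves the first bound.

Let $\Omega_0=B_1$ and $\Omega_k=B_{2^k}\setminus B_{2^{k-1}}$ for $k\ge1$. Put $\alpha_k=2^{-kd/2}\|f\|_{L^2(\Omega_k)}$, so that $\|f\|_{L^2(\varrho\,dx)}^2\asymp\sum_k2^{-k}\alpha_k^2$. Define $\beta_j$ in the same way for $\cS_sf$.

To estimate $\beta_j$, split $f$ at $|y|=2^{j+2}$. For the inner part, use the $L^2$ boundedness of convolution with $\cK_s$ and the bound $|\cK_1(y)|\le C\langle y\rangle^{-d}$. For the outer part, use \eqref{eq:far}. This gives $\beta_j\le C_T\sum_k\min\{1,2^{j-k}\}\alpha_k$, that is,
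\[
2^{-j/2}\beta_j\le C_T\sum_k2^{-|j-k|/2}\,2^{-k/2}\alpha_k .
\]
Young's inequality for sequences proves the second bound.
\end{proof}

\end{document}
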